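\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{hyp}[definition]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbf H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\sN}{\mathsf N}
\newcommand{\oU}{\overline\Upsilon}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{Viscosity Solutions to Second Order Path-Dependent
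Hamilton-Jacobi-Bellman Equations in Hilbert Spaces
without Compactness of the Controlled Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou's uniqueness theorem for second order path-dependent
Hamilton-Jacobi-Bellman equations in Hilbert spaces assumes that the
controlled noise is almost finite dimensional, uniformly in the control.
This article removes that assumption. Subsolutions are tested with one
additional kind of function, and under Zhou's assumption this gives back his
notion for continuous Hamiltonians. Comparison is proved for semicontinuous
sub- and supersolutions of polynomial growth, for Hamiltonians which have
Bellman form in the Hessian and need not be convex in the gradient.
Consequently the value functional is the unique solution under the Lipschitz
hypotheses alone. The Bellman form cannot be dropped: we construct an Isaacs
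equation with constant coefficients which has a continuum of solutions.
\end{abstract}

\section{Introduction}

Let $H$ and $\Xi$ be real separable Hilbert spaces, $W$ a cylindrical Wiener
process in $\Xi$, and $A$ the generator of a contraction semigroup on $H$.
Write $\Lambda_t=C([0,t];H)$ and $\Lambda=\bigcup_{t\le T}\Lambda_t$. The
state of the control problem solves the path-dependent stochastic evolution
equation
\begin{equation}\label{state}
dX(s)=[AX(s)+F(X_s,u(s))]ds+G(X_s,u(s))dW(s),\quad s\in[t,T],\qquad
X_t=\gamma_t\in\Lambda_t.
\end{equation}
Here $X_s$ is the path of $X$ on $[0,s]$. The control
$u(\cdot)\in\mathcal U[t,T]$ has values in a metric space $U$ and is
progressively measurable for the filtration of $W(\cdot)-W(t)$. The value
functional is $V(\gamma_t)=\sup_{u(\cdot)}Y(t)$, where
\begin{equation}\label{bsde}
Y(s)=\phi(X_T)+\int_s^Tq(X_\sigma,Y(\sigma),Z(\sigma),u(\sigma))d\sigma
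-\int_s^TZ(\sigma)dW(\sigma).
\end{equation}
The associated path-dependent Hamilton-Jacobi-Bellman (PHJB) equation, written
with Dupire derivatives, is
\begin{equation}\label{hjb}
\begin{cases}
\partial_tV+(A^*\partial_xV,\gamma_t(t))
+\HH(\gamma_t,V,\partial_xV,\partial_{xx}V)=0,& t<T,\\
V=\phi&\text{on }\Lambda_T,
\end{cases}
\end{equation}
with
\begin{align}
\HH(\gamma_t,y,p,l)&=\sup_{u\in U}\Big[\tfrac12\Tr\big(l\,GG^*(\gamma_t,u)\big)
+b(\gamma_t,y,p,u)\Big],\label{ham}\\
b(\gamma_t,y,p,u)&=(p,F(\gamma_t,u))+q(\gamma_t,y,G^*(\gamma_t,u)p,u).\label{b}
\end{align}

Zhou \cite[Theorems 6.2, 6.3]{Z} characterized $V$ as the only viscosity
solution of \eqref{hjb} which grows linearly, is Lipschitz in the path and is
$\frac12$-H\"older in time. Besides Lipschitz conditions he assumes the
\emph{tail condition}
\begin{equation}\label{tail}
\lim_{N\to\infty}\sup_{u\in U}|Q_NG(\gamma_t,u)|_{L_2(\Xi,H)}=0,
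\qquad \gamma_t\in\Lambda,\ t<T.
\end{equation}
Here $P_N=I-Q_N$ projects onto the first $N$ vectors of an orthonormal basis
$\{e_i\}\subset D(A^*)$. This is a compactness assumption on the covariances.
It already fails when the controller chooses the direction of a single
Brownian motion. Our aim is a well-posedness theorem without \eqref{tail}.

Conditions like \eqref{tail} go back to Lions \cite{L1,L3}. They allow the
finite dimensional Crandall-Ishii lemma to be applied on $P_NH$, also when
$A$ is unbounded; see \'Swi\k{e}ch \cite{Sw} and Fabbri, Gozzi and
\'Swi\k{e}ch \cite{FGS}. The theory of \cite{Z} builds on the finite
dimensional paper \cite{Z2} and was developed further by Tang and Zhou
\cite{TZ1,TZ2}, again through a Crandall-Ishii lemma. Cosso, Federico, Gozzi,
Rosestolato and Touzi \cite{CFGRT} treat semilinear equations, with tangency
in expectation. Zhou, Touzi and Zhang \cite{ZTZ} avoid the Crandall-Ishii
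lemma by lifting the equation to a space of processes.

The work closest to ours in method is Lions \cite{L1}. For state-dependent
Bellman equations with $A=0$, he used test functions whose Hessians are
continuous only in a weak sense, took a limit inside the Hamiltonian, and
obtained uniqueness by regularization. He also related this notion to the
usual one under a tail condition. We follow these ideas, but they do not
suffice for unbounded $A$: Example \ref{ex2} shows that one must also give up
continuity of the time derivative.

The results are as follows.

(a) We allow in Zhou's test functionals one more summand,
$f(s,e^{(r-s)A}\eta_s(s))$, where $f$ has a bounded, strongly continuous
Hessian and only a Dini derivative in time. This defines
$\cX$-subsolutions. Supersolutions are tested as in \cite{Z}. For continuous
Hamiltonians as in Theorem \ref{equiv}, nothing changes under \eqref{tail}.
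Without \eqref{tail} some change is unavoidable (Example \ref{ex1}).

(b) The main results are Theorems \ref{comparison} and \ref{unique}.
Comparison holds without \eqref{tail}, for semicontinuous functionals of
polynomial growth. Hence $V$ is the unique solution under Hypotheses 3.2 and
4.1 of \cite{Z} alone. Comparison is proved for a general $b$ in \eqref{ham},
so it also covers games in which only the maximizer controls the noise. In
place of the Crandall-Ishii lemma we prove a maximum principle that uses no
compactness of the family $G(\gamma_t,\cdot)$ (Lemma \ref{maxp}).

(c) One would like to extend (b) to all Isaacs equations. This is false, even
for constant coefficients and a minimizer with two actions, and even if
supersolutions are also tested with the enlarged class (Theorem \ref{isaacs}).

Section 2 collects the hypotheses and the tools on path space. Section 3
constructs smooth supersolutions of equations with frozen coefficients.
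Existence is proved in Section 4 and uniqueness in Section 5. Section 6
contains the counterexamples.

\section{Preliminary work}

2.1. \emph{Notations and hypotheses.}
Put $\Lambda^t=\bigcup_{s\ge t}\Lambda_s$. The supremum norm of a path is
$\|\cdot\|$. The supremum over $[0,t']$ is $\|\cdot\|_{[0,t']}$, read as $0$
if $t'<0$. Elements of $L_2=L_2(\Xi,H)$ carry the Hilbert-Schmidt norm. For
$s\ge t$, the path $\gamma_{t,s,A}\in\Lambda_s$ extends $\gamma_t$ by
$e^{(\sigma-t)A}\gamma_t(t)$, $\sigma\in[t,s]$. The space $\Lambda$ is
complete for the metric $d_\infty$ of \cite{Z}, which for a contraction
semigroup is
\[
d_\infty(\gamma_t,\eta_s)=s-t+\|\eta_s-\gamma_{t,s,A}\|,\qquad s\ge t.
\]
\emph{Neighborhoods of $\gamma_t$, and local extrema at $\gamma_t$, are always
relative to $\Lambda^t$.}

The following is Hypotheses 3.2 and 4.1 of \cite{Z}.

\begin{hyp}\label{h1}
$A$ generates a $C_0$ contraction semigroup. The maps $F,G,q,\phi$ are
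continuous, with values in $H,L_2,\R,\R$. Uniformly in $(t,u)$, they grow at
most linearly and are Lipschitz in $(\gamma_t,y,z)\in\Lambda_t\times\R\times\Xi$.
\end{hyp}

Under Hypothesis \ref{h1}, $V$ is continuous, grows at most linearly, and obeys
the dynamic programming principle
\begin{equation}\label{dpp}
V(\gamma_t)=\sup_{u(\cdot)}Y^\delta(t),
\end{equation}
where $Y^\delta$ solves \eqref{bsde} on $[t,t+\delta]$ with terminal value
$V(X_{t+\delta})$ \cite[Lemma 4.5, Theorems 4.7, 4.8]{Z}. Comparison will be
proved under the next hypothesis, which follows from Hypothesis \ref{h1} when
$b$ is given by \eqref{b}.

\begin{hyp}\label{h2}
$A$ generates a $C_0$ contraction semigroup, and $\HH$ has the form
\eqref{ham} for a nonempty set $U$. Each of the maps $G(\cdot,u)$ and
$b(\cdot,y,p,u)$ is continuous on $\Lambda$. There is $L$ such that
\begin{gather*}
|G(\gamma_t,u)|\le L(1+\|\gamma_t\|),\\
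|b(\gamma_t,y,p,u)-b(\gamma_t,y',p',u)|\le L|y-y'|+L(1+\|\gamma_t\|)|p-p'|.
\end{gather*}
For every $R$ there are a constant $L_R$ and a modulus $\omega_R$ such that,
for paths of norm at most $R$ and $|y|\le R$,
\begin{gather*}
|b(\gamma_t,0,0,u)|\le L_R,\qquad
|G(\gamma_t,u)-G(\eta_t,u)|\le L_R\|\gamma_t-\eta_t\|,\\
|b(\gamma_t,y,p,u)-b(\eta_t,y,p,u)|\le\omega_R\big((1+|p|)\|\gamma_t-\eta_t\|\big),\\
|\phi(\gamma_T)-\phi(\eta_T)|\le\omega_R(\|\gamma_T-\eta_T\|).
\end{gather*}
\end{hyp}

\noindent 2.2. \emph{Zhou's test functionals.}
For an integer $m\ge3$ let $\Upsilon_m(0)=0$ and
\[
\Upsilon_m(\gamma_t)=\frac{(\|\gamma_t\|^{2m}-|\gamma_t(t)|^{2m})^3}{\|\gamma_t\|^{4m}}
+3|\gamma_t(t)|^{2m}.
\]
Since $(1-x)^3+3x$ increases from $1$ to $3$ on $[0,1]$, we have
$\|\cdot\|^{2m}\le\Upsilon_m\le3\|\cdot\|^{2m}$. Put $\Upsilon=\Upsilon_3$ and
$\oU(\gamma_t,\eta_s)=\Upsilon(\eta_s-\gamma_{t,s,A})+(s-t)^2$ for $s\ge t$.
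The vertical derivatives of $\Upsilon$ are continuous, with
$|\partial_x\Upsilon|\le C\|\cdot\|^5$ and
$|\partial_{xx}\Upsilon|\le C\|\cdot\|^4$ \cite[Lemma 2.10]{Z}.

Let $\Phi$ consist of the functionals $\varphi$ which extend to c\`adl\`ag
paths with $\varphi,\partial_t\varphi,\partial_x\varphi,\partial_{xx}\varphi$
norm continuous and of polynomial growth, and for which
$A^*\partial_x\varphi$ has these two properties on $\Lambda$. Let $\cG_t$
consist of the functionals on $\Lambda^t$ of the form
\[
g(\eta_s)=\theta(s)\Upsilon(\eta_s)+\sum_{i\ge0}\Big[\delta_i\oU(\gamma^i_{t_i},\eta_s)
+\delta_i'|\eta_s(s)-e^{(s-t_i)A}\gamma^i_{t_i}(t_i)|^6\Big].
\]
Here $0\le\theta\in C^1$, $t_i\le t$, the paths $\gamma^i_{t_i}$ are uniformly
bounded, and $\delta_i,\delta_i'\ge0$ are summable. Vertical derivatives are
taken termwise, and
$\partial_tg:=\theta'\Upsilon+2\sum_i\delta_i(s-t_i)$. For
$\Psi=\varphi+g\in\cT_t:=\Phi+\cG_t$, given with its decomposition, put
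\[
\cD\Psi(\eta_s)=\partial_t\varphi(\eta_s)+(A^*\partial_x\varphi(\eta_s),\eta_s(s))
+\partial_tg(\eta_s).
\]
Along \eqref{state} one has the functional It\^o inequality
\cite[Lemmas 3.5, 3.6, proof of Theorem 5.3]{Z}
\begin{equation}\label{ito}
\Psi(X_s)\le\Psi(X_t)+\int_t^s\Big[\cD\Psi+(\partial_x\Psi,F)
+\tfrac12\Tr(\partial_{xx}\Psi GG^*)\Big]d\sigma+\int_t^s(\partial_x\Psi,G\,dW).
\end{equation}
We also use the maximal inequality for contraction semigroups
\cite[Chapter 1]{FGS}:
\begin{equation}\label{maxineq}
\E\sup_{s\in[t,r]}\Big|\int_t^se^{(s-\sigma)A}\Gamma(\sigma)dW(\sigma)\Big|^n
\le C_n\E\Big(\int_t^r|\Gamma|^2d\sigma\Big)^{n/2},\qquad n\ge2.
\end{equation}
If $t'<t$, then $\eta_s\mapsto\|\eta_s-\gamma_t\|_{[0,t']}$ agrees on
$\Lambda^t$ with an element of $\Phi$ whose derivatives vanish there. Indeed,
multiply it by a smooth function of $s$ which is $0$ for $s\le(t+t')/2$ and
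$1$ for $s\ge t$.

\medskip\noindent 2.3. \emph{The class $\cX$.}

\begin{definition}
$\cX[t,r]$ is the set of continuous $f:[t,r]\times H\to\R$ such that:
\begin{description}
\item[(i)] the Fr\'echet gradient $Df$ in $z$ exists and is jointly continuous;
\item[(ii)] $Df(s,\cdot)$ has a G\^ateaux derivative $D^2f$, bounded in
operator norm, and $(s,z)\mapsto D^2f(s,z)x$ is continuous for each $x\in H$;
\item[(iii)] for some $C$, $f(s',z)-f(s,z)\le C(s'-s)$ for all $z$ and $s\le s'$.
\end{description}
We write $\partial_t^+f(s,z)=\limsup_{h\downarrow0}h^{-1}[f(s+h,z)-f(s,z)]
\in[-\infty,C]$.
\end{definition}

\begin{lemma}\label{itoX}
Let $f\in\cX[t,r]$ and $d\xi=\alpha\,ds+\Gamma dW$, where $\alpha$ and
$\Gamma$ are progressive with bounded paths in $H$ and $L_2$. Then for every
$n$,
\begin{align*}
f(s,\xi(s))\le f(t,\xi(t))&+\int_t^s\Big[\partial_t^+f\vee(-n)+(Df,\alpha)
+\tfrac12\Tr(D^2f\,\Gamma\Gamma^*)\Big]d\sigma\\
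&+\int_t^s(Df,\Gamma dW).
\end{align*}
If $f$ does not depend on time, equality holds.
\end{lemma}

\begin{proof}
Extend $f$ constantly in time after $r$, and put
$f_k(s,z)=k\int_0^{1/k}f(s+\theta,z)d\theta$. This function is $C^{1,2}$ on
finite dimensional subspaces, so It\^o's formula applies to
$f_k(s,P_N\xi(s))$. Along each path, the points $P_N\xi(s)$ stay in a compact
set. Letting $N\to\infty$ by (i), (ii) and dominated convergence gives It\^o's
formula for $f_k$. Now let $k\to\infty$. The terms with spatial derivatives
converge. Fatou's lemma handles $\partial_sf_k$, since $\partial_sf_k\le|C|$
and $\limsup_k\partial_sf_k\le\partial_t^+f$.
\end{proof}

\noindent 2.4. \emph{Borwein-Preiss principle and an expansion of $\Upsilon_m$.}
The first lemma is \cite[Lemma 2.9]{Z} on closed subsets; see also \cite{BZ}.

\begin{lemma}\label{bp}
Let $w$ be upper semicontinuous and bounded above on a nonempty closed set
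$D\subset\Lambda$, and let $0<\delta<1$. There are $\bar\eta_{\bar s}\in D$
and $g\in\cG_{\bar s}$ such that $w(\bar\eta_{\bar s})\ge\sup_Dw-\delta$, the
maximum of $w-g$ over $D\cap\Lambda^{\bar s}$ is attained at
$\bar\eta_{\bar s}$, and
$|\partial_tg|+|\partial_xg|+|\partial_{xx}g|\le C\sqrt\delta$ at this point,
with an absolute constant $C$. The same holds for functionals of pairs
$(\eta_s^1,\eta_s^2)$, with a perturbation $g_1(\eta^1_s)+g_2(\eta^2_s)$.
\end{lemma}

\begin{proof}
Start with $w_0=w$ and $D_{-1}=D$. Choose $\gamma^i_{t_i}\in D_{i-1}$ at which
$w_i$ is within $4^{-i}\delta$ of $\sup_{D_{i-1}}w_i$, and set
\[
w_{i+1}=w_i-2^{-i}\oU(\gamma^i_{t_i},\cdot),\qquad
D_i=\{\eta_s\in D_{i-1}\cap\Lambda^{t_i}:w_{i+1}(\eta_s)\ge w_i(\gamma^i_{t_i})\}.
\]
On $D_i$ we have $\oU(\gamma^i_{t_i},\cdot)\le2^{-i}\delta$. So these nested
nonempty closed sets have exactly one common point $\bar\eta_{\bar s}$, and
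$g=\sum_i2^{-i}\oU(\gamma^i_{t_i},\cdot)$ satisfies the derivative bound. The
numbers $w_i(\gamma^i_{t_i})$ increase, so they are all at most
$(w-g)(\bar\eta_{\bar s})$. Any other $\eta_s\in D\cap\Lambda^{\bar s}$ lies
outside a first $D_i$, and then
$(w-g)(\eta_s)\le w_{i+1}(\eta_s)<w_i(\gamma^i_{t_i})$. For pairs, use the sum
of the two gauges.
\end{proof}

\begin{lemma}\label{expand}
For $m\ge3$ there is $c_m$ with the following property. For every
$\zeta_t\in\Lambda$ with $t<T$ there are $t'<t$, constants $\rho,C>0$, and
vectors $p^h\to p$ as $h\downarrow0$, with $|p|\le c_m\|\zeta_t\|^{2m-1}$,
such that
\[
\Upsilon_m(\zeta_{t,t+h,A}+\Delta)\le\Upsilon_m(\zeta_t)+(p^h,x)
+c_m\|\zeta_t\|^{2m-2}|x|^2+C\big(\|\Delta\|_{[0,t']}+\|\Delta\|^3\big)
\]
for small $h$ and all $\Delta\in\Lambda_{t+h}$ with $\|\Delta\|\le\rho$, where
$x=\Delta(t+h)$.
\end{lemma}

\begin{proof}
The case $\zeta_t=0$ is clear. By homogeneity assume $\|\zeta_t\|=1$, and take
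$\rho\le\frac12$. Put $x_h=e^{hA}\zeta_t(t)$ and
$M=\|\zeta_{t,t+h,A}+\Delta\|\in[\frac12,\frac32]$.

Suppose $|\zeta_t(t)|<1$. Choose $t'\in[0,t)$ and $\rho$ so that
$|\zeta_t|\le1-2\rho$ on $[t',t]$. The extension obeys the same bound. Hence
$M$ is attained on $[0,t']$, and $|M-1|\le\|\Delta\|_{[0,t']}$. The left side
is therefore at most $\vartheta(x_h+x)+C\|\Delta\|_{[0,t']}$, where
$\vartheta(z)=(1-|z|^{2m})^3+3|z|^{2m}$. Apply Taylor's formula at $x_h$, and
use $\vartheta(x_h)\le\vartheta(\zeta_t(t))=\Upsilon_m(\zeta_t)$.

Suppose $|\zeta_t(t)|=1$, and put $\kappa=1-|x_h|\ge0$. Then
$0\le M-|x_h+x|\le\kappa+2\|\Delta\|$, so the first term of $\Upsilon_m$ is at
most $C(\kappa^3+\|\Delta\|^3)$. By Taylor's formula the second term is at most
$3-3\kappa+(p^h,x)+c_m|x|^2$, with $p^h=6m|x_h|^{2m-2}x_h$. For small $h$ we
have $C\kappa^3\le3\kappa$, and $\Upsilon_m(\zeta_t)=3$.
\end{proof}

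\section{Smooth supersolutions for frozen coefficients}

Fix $t<r\le T$. Here and below, $S_s=e^{(r-s)A}$. Let $\cK$ be a nonempty,
uniformly bounded family of continuous curves
$(\Gamma,k):[t,r]\to L_2\times\R$. It need not be compact or equicontinuous.
Following Nisio \cite{Ni}, define
\begin{gather*}
\sP^{\Gamma,k}_{s,s'}\psi(z)=\E\psi\Big(z+\int_s^{s'}S_\sigma\Gamma(\sigma)dW(\sigma)\Big)
+\int_s^{s'}k(\sigma)d\sigma,\qquad
\sN^{\cK}_{s,s'}\psi=\sup_{(\Gamma,k)\in\cK}\sP^{\Gamma,k}_{s,s'}\psi,\\
\cN^{\cK}_{s,s'}\psi=\sup_{s=s_0\le\dots\le s_n=s'}
\sN^\cK_{s_0,s_1}\cdots\sN^\cK_{s_{n-1},s_n}\psi.
\end{gather*}
These operators are monotone and commute with translations and with the
addition of constants. They preserve Lipschitz and semiconvexity constants.
They increase the supremum norm by at most $(s'-s)\sup|k|$.

\begin{lemma}\label{smooth}
Let $\psi$ be bounded and $\eps$-Lipschitz, $t<\tau\le r$, and
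$v(s,\cdot)=\cN^\cK_{s,\tau}\psi$. For every $\delta>0$ there is
$f\in\cX[t,r]$ such that $|Df|\le\eps$, $v\le f\le v+\delta$ on
$[t,\tau]\times H$, and
\begin{equation}\label{super}
\partial_t^+f(s,z)+\tfrac12\Tr\big(S_s^*D^2f(s,z)S_s\,\Gamma\Gamma^*(s)\big)+k(s)\le0
\end{equation}
for all $s<\tau$, $z\in H$ and $(\Gamma,k)\in\cK$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Since $\sP_{s,s''}=\sP_{s,s'}\sP_{s',s''}$, refining a
partition increases the product in the definition of $\cN$. These products
are $\eps$-Lipschitz and $H$ is separable, so $v(s',\cdot)$ is the limit of
an increasing sequence of them. By monotone convergence,
\begin{equation}\label{exc}
v(s,\cdot)\ge\sP^{\Gamma,k}_{s,s'}v(s',\cdot),\qquad s\le s'\le\tau,\quad(\Gamma,k)\in\cK.
\end{equation}
Inserting $s'$ in the partitions also gives
$v(s,\cdot)\le\cN^\cK_{s,s'}v(s',\cdot)$. With $h=s'-s$ we have
$v(s',x)\le v(s',z)+\eps h^{1/2}+\eps h^{-1/2}|x-z|^2$. Moreover
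$\sN^\cK_{\sigma,\sigma'}$ raises $c|\cdot-z|^2$, $c\ge0$, by at most
$C(1+c)(\sigma'-\sigma)$. Together with \eqref{exc}, this yields
\begin{equation}\label{hol}
|v(s,z)-v(s',z)|\le C|s-s'|^{1/2}.
\end{equation}

\emph{Step 2.} We apply the two convolutions of Lasry and Lions \cite{LL}, one
before and one after the evolution. Put
\begin{gather*}
\psi^\lambda(z)=\sup_x\Big[\psi(z+x)-\frac{|x|^2}{2\lambda}\Big],\qquad
v^\lambda(s,\cdot)=\cN^\cK_{s,\tau}\psi^\lambda,\\
\tilde v(s,z)=\inf_x\Big[v^\lambda(s,x)+\frac{|x-z|^2}\lambda\Big].
\end{gather*}
Then $|\tilde v-v|\le\lambda\eps^2$. As an infimum of translates of
$v^\lambda$ plus constants, $\tilde v$ is $\eps$-Lipschitz and satisfies
\eqref{exc} and \eqref{hol}. Clearly $\tilde v-|z|^2/\lambda$ is concave in
$z$. The function $v^\lambda(s,x)+|x|^2/(2\lambda)$ is convex, and
\[
\tilde v(s,z)+\frac{|z|^2}\lambda
=\inf_x\Big[v^\lambda(s,x)+\frac{|x|^2}{2\lambda}+\frac{|x-2z|^2}{2\lambda}\Big]
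\]
is the partial infimum of a jointly convex function, hence convex. Therefore
$D\tilde v(s,\cdot)$ exists and is $(2/\lambda)$-Lipschitz \cite{LL}.
Interpolation with \eqref{hol} shows that $D\tilde v$ is jointly continuous.

\emph{Step 3.} Let $\nu$ be the centered Gaussian measure with covariance
$\sum_jc_je_j\otimes e_j$, $c_j>0$, and put
\[
f(s,z)=\frac\delta2+\int\tilde v(s\wedge\tau,z+x)\,\nu(dx).
\]
If $\lambda$ and $\sum_jc_j$ are small, then $v\le f\le v+\delta$. Gaussian
integration by parts shows that the derivative of $Df$ in the direction $e_j$
is $c_j^{-1}\int D\tilde v(s\wedge\tau,z+x)(x,e_j)\nu(dx)$, which is
continuous in $(s,z)$. So $Df$ is continuously differentiable along the span
of the $e_j$. Its difference quotients are $(2/\lambda)$-Lipschitz in the
direction. By density, $f$ satisfies (ii).

Finally $f$ satisfies \eqref{exc}. Expand the right side of \eqref{exc} by
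Lemma \ref{itoX}, applied to the time-independent function $f(s',\cdot)$.
This gives (iii). Dividing by $s'-s$ and letting $s'\downarrow s$, for a fixed
curve $(\Gamma,k)$, gives \eqref{super}.
\end{proof}

For $a_0,a_1,a_2\ge0$, and for $x_1,x_2$ both in $H$ or both in $L_2$, put
\begin{equation}\label{Q}
\cQ(x_1,x_2)=a_0|x_1-x_2|^2+a_1|x_1|^2+a_2|x_2|^2.
\end{equation}

\begin{lemma}\label{couple}
Let $\psi_1,\psi_2$ be bounded and Lipschitz, with
$\psi_1(x_1)+\psi_2(x_2)\le c+\cQ(x_1,x_2)$. Let $(\Gamma^1,k^1)$ be a
continuous curve such that $\cQ(\Gamma^1,\Gamma^2)+k^1+k^2\le\vartheta$ on
$[t,r]$ for all $(\Gamma^2,k^2)\in\cK$. Then
\[
\sP^{\Gamma^1,k^1}_{s,s'}\psi_1(x_1)+\cN^\cK_{s,s'}\psi_2(x_2)
\le c+\vartheta(s'-s)+\cQ(x_1,x_2).
\]
\end{lemma}

\begin{proof}
Drive both stochastic integrals by the same $W$. It\^o's isometry and
$|S_\sigma|\le1$ give the inequality with $\sP^{\Gamma^2,k^2}$, hence with
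$\sN^\cK$, in place of $\cN^\cK$. Iterate along a partition, and take the
supremum over partitions.
\end{proof}

\section{Viscosity solutions to PHJB equations: Existence theorem}

\begin{definition}\label{def}
Let $w:\Lambda\to\R$ be upper semicontinuous, with $w\le\phi$ on $\Lambda_T$.
\begin{description}
\item[(i)] $w$ is a viscosity subsolution if, whenever $t<T$, $\Psi\in\cT_t$
and $w-\Psi$ has a local maximum at $\gamma_t$,
\[
\cD\Psi(\gamma_t)+\HH\big(\gamma_t,w(\gamma_t),\partial_x\Psi(\gamma_t),
\partial_{xx}\Psi(\gamma_t)\big)\ge0.
\]
\item[(ii)] $w$ is an $\cX$-subsolution if, whenever $t<r\le T$,
$\Psi\in\cT_t$, $f\in\cX[t,r]$ and $(w-\Psi)(\eta_s)-f(s,S_s\eta_s(s))$ has a
local maximum at $\gamma_t$,
\begin{multline}\label{xsub}
\limsup_{(\eta_s,z)\to(\gamma_t,S_t\gamma_t(t))}
\Big[\cD\Psi(\eta_s)+\partial_t^+f(s,z)\\
+\HH\big(\eta_s,w(\gamma_t),\partial_x\Psi(\eta_s)+S_s^*Df(s,z),
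\partial_{xx}\Psi(\eta_s)+S_s^*D^2f(s,z)S_s\big)\Big]\ge0.
\end{multline}
The upper limit is the infimum, over neighborhoods in $\Lambda^t\times H$, of
the supremum on the neighborhood.
\end{description}
A functional $w$ is a viscosity supersolution if $-w$ is a viscosity
subsolution for the data $-\phi$ and $-\HH(\gamma_t,-y,-p,-l)$. An
$\cX$-solution is an $\cX$-subsolution which is also a viscosity
supersolution.
\end{definition}

\begin{remark}\label{global}
Definition 5.2 of \cite{Z} is (i) for continuous $w$ and global maxima. If
$w\le C(1+\|\cdot\|^6)$, local and global maxima give the same notion. Indeed,
compose $\varphi$ with a smooth compactly supported function equal to the
identity near $\varphi(\gamma_t)$, and add a large multiple of
$\oU(\gamma_t,\cdot)$ to $g$. This makes a local maximum global and does not
change the derivatives at $\gamma_t$.
\end{remark}

\begin{theorem}\label{exist}
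Under Hypothesis \ref{h1}, $V$ is an $\cX$-solution of \eqref{hjb}.
\end{theorem}

\begin{proof}
We adapt the proof of \cite[Theorem 5.3]{Z}. Suppose that \eqref{xsub} fails
for a test pair $(\Psi,f)$, normalized so that the local maximum is $0$. The
terms other than $\partial_t^+f$ are locally bounded. So for some $c>0$ and
$n$, the bracket in \eqref{xsub} is at most $-c$ on a neighborhood, even with
$\partial_t^+f\vee(-n)$ in place of $\partial_t^+f$.

Let $X$ solve \eqref{state} for any control. The mild formulation gives
$d(S_sX(s))=S_sF\,ds+S_sG\,dW$. By \eqref{ito} and Lemma \ref{itoX},
\[
\Psi(X_s)+f(s,S_sX(s))\le Y^1(s):=V(\gamma_t)+\int_t^s\alpha\,d\sigma+\int_t^sZ^1dW.
\]
Here $\alpha=\cD\Psi+\partial_t^+f\vee(-n)+(p,F)+\frac12\Tr(lGG^*)$ and
$Z^1=G^*p$, where $p,l$ are the last two arguments of $\HH$ in \eqref{xsub},
evaluated at $(X_\sigma,S_\sigma X(\sigma))$. All moments of $\alpha$ and
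$Z^1$ are bounded, uniformly in the control.

For small $\rho$ and $\delta$, on the event
$\Omega_\delta=\{\|X_{t+\delta}-\gamma_{t,t+\delta,A}\|\le\rho\}$ we have
\[
V(X_{t+\delta})\le Y^1(t+\delta),\qquad
\alpha+q(X_s,V(\gamma_t),Z^1,u)\le-c\quad\text{on }[t,t+\delta].
\]
By \eqref{maxineq}, the complement of $\Omega_\delta$ has probability
$O(\delta^3)$. Linearizing $q$ in $(y,z)$ gives
\[
Y^\delta(t)-V(\gamma_t)=\E\Big[\mathcal E(t+\delta)\big(V(X_{t+\delta})-Y^1(t+\delta)\big)
+\int_t^{t+\delta}\mathcal E\,\big(\alpha+q(X_s,Y^1,Z^1,u)\big)ds\Big],
\]
where $\mathcal E>0$ solves a linear equation with bounded coefficients and
$\mathcal E(t)=1$. Both $\mathcal E-1$ and $Y^1-V(\gamma_t)$ are
$O(\delta^{1/2})$ in $L^2$. Hence
$Y^\delta(t)\le V(\gamma_t)-c\delta+o(\delta)$ uniformly in the control, which
contradicts \eqref{dpp}.

If the supersolution inequality fails at $\gamma_t$, it fails for a single
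$u\in U$, and then near $\gamma_t$ by continuity. Repeat the computation for
$-V$, with $f=0$, the generator $-q(\cdot,-y,-z,u)$ and this constant control.
It gives $Y^\delta(t)\ge V(\gamma_t)+c\delta-o(\delta)$, which again
contradicts \eqref{dpp}.
\end{proof}

We now compare the two notions of subsolution. The case of a single control
will be used in the proof of uniqueness.

\begin{theorem}\label{equiv}
Assume Hypothesis \ref{h2}, with the continuity of $G(\cdot,u)$ and
$b(\cdot,y,p,u)$ uniform in $u$, and assume \eqref{tail}. Then viscosity
subsolutions and $\cX$-subsolutions coincide. In particular, they coincide
when $U$ is a single point.
\end{theorem}

\begin{proof}
Here $\HH$ is continuous, so (ii) with $f=0$ gives (i). Conversely, let $w$ be
a viscosity subsolution, and suppose that \eqref{xsub} fails. Put
$\hat z=S_t\gamma_t(t)$, $p=Df(t,\hat z)$ and $l=S_t^*D^2f(t,\hat z)S_t$.

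By \eqref{tail}, $\sup_u|\Tr(l_nGG^*(\gamma_t,u))|\to0$ whenever $l_n\to0$
strongly. So the term $\HH$ in \eqref{xsub} is continuous at
$(\gamma_t,\hat z)$. Hence there is $a\in\R$ such that $\partial_t^+f\le a$
near $(t,\hat z)$ and
\begin{equation}\label{neg}
a+\cD\Psi+\HH(\gamma_t,w,\partial_x\Psi+S_t^*p,\partial_{xx}\Psi+l)<0
\quad\text{at }\gamma_t.
\end{equation}
In particular $f(s,z)\le f(t,z)+a(s-t)$ near $(t,\hat z)$.

Write $x=\eta_s(s)-e^{(s-t)A}\gamma_t(t)$. Since $P_N$ has finite rank,
$|S_sx-S_tP_Nx|\le|Q_Nx|+o(1)|P_Nx|$ as $s\downarrow t$. Expand $f(t,\cdot)$
first from $\hat z$ to $\hat z+S_tP_Nx$, along a subspace on which it is
$C^2$. Then expand to $\hat z+S_sx$, using the bound on $D^2f$. For $\eps>0$
we obtain, near $\gamma_t$,
\[
f(s,S_s\eta_s(s))\le f(t,\hat z)+a(s-t)+(p,S_sx)+\tfrac12(lP_Nx,P_Nx)
+\eps|P_Nx|^2+C_\eps|Q_Nx|^2,
\]
with $C_\eps$ independent of $N$.

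It remains to majorize $|x|^2$ within $\cT_t$. Take a unit vector $v\in D(A)$
with $|v-e_{N+1}|\le1/N$. For $\mu>0$ put $v_s=\mu e^{(s-t)A}v$ and
\[
B(\eta_s)=\frac{|x+v_s|^6+|x-v_s|^6-2|v_s|^6}{6\mu^4}\ge|e^{(s-t)A}v|^4|x|^2.
\]
Then $B\in\cT_t$. At $\gamma_t$ we have $B=0$, $\cD B=-2\mu^2(Av,v)$,
$\partial_xB=0$ and $\partial_{xx}B=2I+8v\otimes v$. Set
\[
\Psi_1=\Psi+a(s-t)+\tfrac12(lP_Nx,P_Nx)+(\eps-C_\eps)|P_Nx|^2
+(C_\eps+\eps)B+\oU(\gamma_t,\cdot).
\]
(If $\dim H<\infty$, take $P_N=I$ and omit $C_\eps$ and $B$.) Since
$e_i\in D(A^*)$, quadratic forms in $P_Nx$ extend to elements of $\Phi$, and
$\cD$ of such a form vanishes at $\gamma_t$. So $\Psi_1\in\cT_t$. On a small
closed ball around $\gamma_t$,
\[
w-\Psi_1-(p,S_sx)\le(w-\Psi_1)(\gamma_t)-\oU(\gamma_t,\cdot).
\]

Take $p_n\in D(A^*)$ with $p_n\to p$. Near $\gamma_t$, the functional
$(p_n,S_sx)$ agrees with an element of $\Phi$ annihilated by $\cD$. Apply
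Lemma \ref{bp} to $w-\Psi_1-(p_n,S_sx)$ on the ball, with $\delta=1/n$. By the
last display, the resulting points tend to $\gamma_t$ and the values of $w$
there tend to $w(\gamma_t)$. Use (i) at these points and let $n\to\infty$,
then $\mu\to0$. We find that the left side of \eqref{neg} is nonnegative when
$l$ is replaced by
\[
P_NlP_N+2\eps(I+P_N)+2C_\eps Q_N+8(C_\eps+\eps)v\otimes v.
\]
Let $N\to\infty$, using \eqref{tail}, and then $\eps\to0$. This contradicts
\eqref{neg}.
\end{proof}

\section{Viscosity solutions to PHJB equations: Uniqueness theorem}

\begin{theorem}\label{comparison}
Assume Hypothesis \ref{h2}. Let $W_1$ be an upper semicontinuous
$\cX$-subsolution and $W_2$ a lower semicontinuous viscosity supersolution of
\eqref{hjb}. If $W_1$ and $-W_2$ are bounded above by a polynomial in
$\|\cdot\|$, then $W_1\le W_2$.
\end{theorem}

Theorems \ref{exist} and \ref{comparison} give the characterization of $V$.

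\begin{theorem}\label{unique}
Under Hypothesis \ref{h1}, the value functional $V$ is the unique
$\cX$-solution of \eqref{hjb} with polynomial growth.
\end{theorem}

\begin{remark}
By Theorem \ref{equiv} and Remark \ref{global}, these results contain Theorems
6.2 and 6.3 of \cite{Z} when the coefficients are continuous uniformly in $u$.
That uniformity is implicit in \cite{Z} and explicit in \cite{TZ2}. Without
it, $V$ need not satisfy Definition \ref{def}(i): take $U=\mathbb N$,
$F=G=\phi=0$, $q=\min(1,ut)$, and test $V=T-t$ with itself at $t=0$. Theorems
\ref{comparison} and \ref{unique} do not require it.
\end{remark}

Put $w_1=W_1$, $w_2=-W_2$, $b_1=b$ and
$b_2(\gamma_t,y,p,u)=-b(\gamma_t,-y,-p,u)$. The proof of Theorem
\ref{comparison} rests on the following maximum principle, which is proved at
the end of the section.

\begin{lemma}\label{maxp}
Let $t<T$, $\gamma^i_t\in\Lambda_t$ and $g_i\in\cG_t$ for $i=1,2$. Suppose
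there are $a\in\R$, $t'<t$, $C_0,\rho_0>0$, a form $\cQ$ as in \eqref{Q}, and
vectors $p_i^h\to p_i$ as $h\downarrow0$, such that
\begin{multline}\label{jet}
\sum_{i=1}^2\big[(w_i-g_i)(\gamma^i_{t,t+h,A}+\Delta^i)-(w_i-g_i)(\gamma^i_t)\big]\\
\le ah+o(h)+\cQ(x_1,x_2)
+\sum_{i=1}^2\big[(p_i^h,x_i)+C_0\|\Delta^i\|_{[0,t']}+C_0\|\Delta^i\|^3\big]
\end{multline}
uniformly over $\Delta^i\in\Lambda_{t+h}$ with $\|\Delta^i\|\le\rho_0$, where
$x_i=\Delta^i(t+h)$. Define $G^i_u(s)=G(\gamma^i_{t,s,A},u)$ and
\begin{equation}\label{k}
k^i_u(s)=\partial_tg_i+\tfrac12\Tr\big(\partial_{xx}g_i\,G^i_u(s)G^i_u(s)^*\big)
+b_i\big(\gamma^i_{t,s,A},w_i(\gamma^i_t),p_i+\partial_xg_i,u\big),
\end{equation}
with the derivatives of $g_i$ taken at $\gamma^i_t$. Then
\begin{equation}\label{concl}
a+\sup_{u\in U,\ s\in[t,T]}\big[k^1_u(s)+k^2_u(s)+\cQ(G^1_u(s),G^2_u(s))\big]\ge0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{comparison}]
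\emph{Step 1. The auxiliary functional.}
Choose $m\ge3$ with $w_i\le C(1+\|\cdot\|^{2m-1})$. Put $c=\max(c_3,c_m)$ and
$\lambda=1+L+2cL+4cL^2$. Suppose $W_1>W_2$ at some point. Define
\begin{gather*}
J_\beta(\eta^1_s,\eta^2_s)=\beta\Upsilon(\eta^1_s-\eta^2_s)
+\eps\sum_{i=1}^2\big(1+\Upsilon_m(\eta^i_s)\big),\\
\alpha_\beta=\sup_{s,\eta^1_s,\eta^2_s}\Big[e^{-\lambda(T-s)}
\big(w_1(\eta^1_s)+w_2(\eta^2_s)\big)-J_\beta(\eta^1_s,\eta^2_s)\Big].
\end{gather*}
For a small $\eps>0$, now fixed, the finite numbers $\alpha_\beta$ decrease to
a positive limit as $\beta\to\infty$. Put
$\Theta=e^{\lambda(T-s)}(\alpha_\beta+J_\beta)$. Then $w_1+w_2-\Theta$ has
supremum $0$.

Lemma \ref{bp} with $\delta=1/\beta$ gives a pair $(\gamma^1_t,\gamma^2_t)$ and
$g_1,g_2\in\cG_t$. At this pair $w_1+w_2-\Theta\ge-1/\beta$, and
$\sum_i(w_i-g_i)-\Theta$ attains there its maximum over all pairs with
$s\ge t$. Write $\zeta=\gamma^1_t-\gamma^2_t$ and
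$\hat\Theta=\Theta(\gamma^1_t,\gamma^2_t)\ge2\eps$.

\emph{Step 2. Estimates at the maximum.}
For large $\beta$,
\[
\eps\le\hat\Theta-1/\beta\le W_1(\gamma^1_t)-W_2(\gamma^2_t)\le\hat\Theta.
\]
By the growth assumption, $\|\gamma^i_t\|$ and $|W_i(\gamma^i_t)|$ are bounded
by some $R$ independent of $\beta$. Moreover
\[
\tfrac\beta2\|\zeta\|^6\le\tfrac\beta2\Upsilon(\zeta)
\le\alpha_{\beta/2}-\alpha_\beta+1/\beta\longrightarrow0.
\]
If $t=T$, then $\eps\le\phi(\gamma^1_T)-\phi(\gamma^2_T)\le\omega_R(\|\zeta\|)$.
Hence $t<T$ for large $\beta$.

\emph{Step 3. Completion of the proof.}
Put $E=e^{\lambda(T-t)}$. Apply Lemma \ref{expand} to the three gauges in
$J_\beta$. The maximum property then gives \eqref{jet}, with
\begin{gather*}
a=-\lambda\hat\Theta,\qquad a_0=cE\beta\|\zeta\|^4,\qquad
a_i=cE\eps\|\gamma^i_t\|^{2m-2},\\
p_1=p_0+p_1',\quad p_2=-p_0+p_2',\quad|p_0|\le cE\beta\|\zeta\|^5,\quad
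|p_i'|\le cE\eps\|\gamma^i_t\|^{2m-1}.
\end{gather*}
Extension by the semigroup changes neither $\|\gamma^i_t\|$ nor $\|\zeta\|$.
The derivatives of $g_i$ are $O(\beta^{-1/2})$. So Hypothesis \ref{h2} gives,
uniformly in $(u,s)$ as $\beta\to\infty$,
\begin{align*}
k^1_u+k^2_u&\le o(1)+L\hat\Theta+\omega_R\big((1+|p_0|)\|\zeta\|\big)
+L\sum_i(1+\|\gamma^i_t\|)|p_i'|\\
&\le o(1)+(L+2cL)\hat\Theta,\\
\cQ(G^1_u,G^2_u)&\le cEL_R^2\beta\|\zeta\|^6+L^2\sum_ia_i(1+\|\gamma^i_t\|)^2
\le o(1)+4cL^2\hat\Theta.
\end{align*}
By \eqref{concl} and the choice of $\lambda$, we get $\hat\Theta\le o(1)$.
This contradicts $\hat\Theta\ge2\eps$.
\end{proof}

It remains to prove Lemma \ref{maxp}. We first show that, over a short time,
a subsolution is dominated by the operators of Section 3. The Hessians from
Lemma \ref{smooth} are large, so $G$ cannot simply be frozen. We therefore
enlarge the set of diffusions slightly, in the spirit of Krylov's shaking of
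coefficients \cite{Kr}.

Fix $i\in\{1,2\}$ in the setting of Lemma \ref{maxp}, and drop it from the
notation. Fix $\kappa\in(0,1)$ and put
\[
\cK_u=\{(G_u(\cdot)+\Gamma,k_u(\cdot)):\Gamma\in L_2,\ |\Gamma|\le\kappa\}.
\]
Let $r=t+h$. For $\eta_s$ with $t\le s\le r$, write
$\Delta=\eta_s-\gamma_{t,s,A}$ and $z(\eta_s)=S_s\Delta(s)$, and set
\begin{multline*}
\tilde w(\eta_s)=(w-g)(\eta_s)-(w-g)(\gamma_t)-(p^h,z(\eta_s))-C_0\|\Delta\|_{[0,t']}\\
-h^{-3/2}\Big(1+\frac{r-s}h\Big)\Upsilon(\Delta)-\kappa(r-s).
\end{multline*}
Let $D_s=\{\eta_s\in\Lambda_s:\|\Delta\|\le\rho\}$.

\begin{lemma}\label{prop}
There is $\eps>0$ such that, for each $\rho\in(0,\eps]$, the following holds
for all $h$ below a positive threshold. Let $U'\subset U$ be nonempty, let $w$
be an $\cX$-subsolution for the Hamiltonian \eqref{ham} formed with $b$ and
$U'$, and put $\cK=\bigcup_{u\in U'}\cK_u$. Let $t\le s_1<s_2\le r$, and let
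$\psi$ be $\eps$-Lipschitz with $|\psi|\le\eps$. Then
\[
\tilde w\le\psi\circ z\ \text{ on }D_{s_2}\quad\Longrightarrow\quad
\tilde w\le(\cN^\cK_{s_1,s_2}\psi)\circ z\ \text{ on }D_{s_1}.
\]
Neither $\eps$ nor the threshold depends on $U'$, $s_1$, $s_2$ or $\psi$.
\end{lemma}

\begin{proof}
We write $o_\eps(1)$ for quantities that tend to $0$ with $\eps$, uniformly in
$\rho,h,U',s_1,s_2,\psi$. Require $h\le\eps$, $h^{1/4}<\rho$ and
$h\sup_{u,s}|k_u(s)|\le\eps$. On the closed set
$D=\bigcup_{s_1\le s\le s_2}D_s$, upper semicontinuity gives
$w\le w(\gamma_t)+o_\eps(1)$. For small $\eps$ we also have
\begin{equation}\label{shake}
|G(\eta_s,u)-G_u(s)|\le\kappa,\qquad\eta_s\in D,\ u\in U.
\end{equation}

Suppose the implication fails. Lemma \ref{smooth} with $\tau=s_2$ and a small
$\delta$ gives $f$ with $|f|\le3\eps$ and $|Df|\le\eps$, such that
$\tilde w-f(s,z(\eta_s))$ is nonpositive on $D_{s_2}$ and positive somewhere
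on $D_{s_1}$. Apply Lemma \ref{bp} to it on $D$. We get a point
$\bar\eta_{\bar s}$ where it is positive, so $\bar s<s_2$, and a perturbation
$g'$ whose derivatives there are at most $\eps$. Positivity gives
\[
0\le h^{-3/2}\Upsilon(\bar\Delta)\le w(\bar\eta_{\bar s})-w(\gamma_t)+o_\eps(1).
\]
Hence $|w(\bar\eta_{\bar s})-w(\gamma_t)|=o_\eps(1)$ and, for small $\eps$,
$\|\bar\Delta\|\le h^{1/4}<\rho$. So the maximum is a local maximum in
$\Lambda^{\bar s}$.

Near $\bar\eta_{\bar s}$ we have
$\Upsilon(\Delta)\ge\frac12\Upsilon(\bar\Delta)$, and thus
\[
\Big(1+\frac{r-s}h\Big)\Upsilon(\Delta)\le
\Big(1+\frac{r-\bar s}h\Big)\Upsilon(\Delta)-\frac{s-\bar s}{2h}\Upsilon(\bar\Delta)
=:B(\eta_s),
\]
with equality at $\bar\eta_{\bar s}$. Therefore \eqref{xsub} applies at
$\bar\eta_{\bar s}$, with
\[
\Psi=g+g'+C_0\|\Delta\|_{[0,t']}+h^{-3/2}B+\kappa(r-s)\in\cT_{\bar s}
\]
and with the function $f(s,z)+(p^h,z)$, translated by $e^{hA}\gamma_t(t)$.

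We estimate the bracket in \eqref{xsub}. By \eqref{shake} and \eqref{super},
for $\eta_s$ near $\bar\eta_{\bar s}$, all $z$ and all $u\in U'$,
\[
\partial_t^+f(s,z)+\tfrac12\Tr\big(S_s^*D^2f(s,z)S_s\,GG^*(\eta_s,u)\big)\le-k_u(s).
\]
Since $S_s^*(p^h+Df)=p+o_\eps(1)$, the terms coming from $g$, $g'$ and $b$ add
up to at most $k_u(s)+o_\eps(1)$, when the derivatives of $B$ are left out.
Here $\eta_s$ is compared with $\gamma_{t,s,A}$ at the same time $s$, so no
uniform continuity in time is used. Finally, $b$ is Lipschitz in $p$ and $G$
is bounded on $D$. So the contribution of $h^{-3/2}B$ is, in the limit, at most
\[
h^{-3/2}\Big(C\|\bar\Delta\|^4-\frac{\|\bar\Delta\|^6}{2h}\Big)\le C'h^{1/2}.
\]
Thus \eqref{xsub} gives $0\le-\kappa+o_\eps(1)$, which is false for small
$\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{maxp}]
Fix $\kappa$, and take $\eps$ from Lemma \ref{prop}, valid for both $i=1,2$.
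Choose $\rho\le\min(\eps,\rho_0,1)$ with $8a_i\rho\le\eps$ for $i=1,2$.

\emph{Step 1. Terminal functions.} With $\sup\emptyset=-\infty$, put
\[
v_i(x)=\sup\{\tilde w_i(\eta_r):\eta_r\in D^i_r,\ \Delta(r)=x\}-a_i|x|^2.
\]
Since $C_0\|\Delta\|^3-h^{-3/2}\|\Delta\|^6\le C_0^2h^{3/2}$, inequality
\eqref{jet} gives
\begin{equation}\label{vi}
v_1(x_1)+v_2(x_2)\le c_h+a_0|x_1-x_2|^2,\qquad c_h=ah+o(h).
\end{equation}
By upper semicontinuity of $w_i$ and the penalty $h^{-3/2}\Upsilon$, there are
positive $\delta_h\to0$ with $v_i\le\delta_h$ and $|c_h|\le\delta_h$. Then
\eqref{vi} also holds for $v_i'=v_i\vee(-2\delta_h)$. Put
$n_h=\delta_h^{-1/2}$ and
\[
\psi_i(x)=\sup_{x'}\big[v_i'(x')-n_h|x-x'|^2\big]+a_i(|x|\wedge\rho)^2.
\]
The supremum is bounded by $2\delta_h$ in absolute value, and its Lipschitz
constant is at most $2(3n_h\delta_h)^{1/2}\to0$. So for small $h$ the function
$\psi_i$ is $\eps$-Lipschitz, $|\psi_i|\le\eps/2$, and
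$\tilde w_i\le\psi_i\circ z$ on $D^i_r$. Let $\cQ_h$ be $\cQ$ with $a_0$
replaced by $a_0/(1-2a_0/n_h)$. By \eqref{vi} and the Cauchy-Schwarz
inequality,
\[
\psi_1(x_1)+\psi_2(x_2)\le c_h+\cQ_h(x_1,x_2).
\]

\emph{Step 2. The subsolution.} Let $\cK^1=\bigcup_{u\in U}\cK^1_u$. Lemma
\ref{prop} gives
$-\kappa h=\tilde w_1(\gamma^1_t)\le\cN^{\cK^1}_{t,r}\psi_1(0)$. So there is a
partition $t=s_0<\dots<s_n=r$ for which the functions
\[
\psi_1^n=\psi_1,\qquad\psi_1^j=\sN^{\cK^1}_{s_j,s_{j+1}}\psi_1^{j+1}
\]
satisfy $\psi_1^0(0)\ge-2\kappa h$.

\emph{Step 3. The supersolution.} For each $u$, the functional $w_2$ is a
viscosity subsolution for the Hamiltonian formed with $b_2$ and $U'=\{u\}$. By
Theorem \ref{equiv} it is an $\cX$-subsolution for this Hamiltonian. On the
same partition define
\[
\psi_2^n=\psi_2,\qquad\psi_2^j=\inf_{u\in U}\cN^{\cK^2_u}_{s_j,s_{j+1}}\psi_2^{j+1}.
\]
These functions are $\eps$-Lipschitz and, for small $h$, bounded by $\eps$.
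Backward induction with Lemma \ref{prop} gives $\tilde w_2\le\psi_2^j\circ z$
on $D^2_{s_j}$. Hence $\psi_2^0(0)\ge-\kappa h$.

\emph{Step 4. Coupling.} Let $\vartheta$ be the supremum of
$\cQ_h(\Gamma^1,\Gamma^2)+k^1+k^2$ on $[t,r]$, over all $u\in U$ and
$(\Gamma^i,k^i)\in\cK^i_u$. Apply Lemma \ref{couple} to each curve of
$\cK^1_u$ and the family $\cK^2_u$ with the same $u$. By backward induction,
\[
\psi_1^j(x_1)+\psi_2^j(x_2)\le c_h+\vartheta(r-s_j)+\cQ_h(x_1,x_2).
\]
At $j=0$ and $x_1=x_2=0$, this gives $-3\kappa h\le c_h+\vartheta h$. Divide
by $h$, let $h\to0$, and then let $\kappa\to0$. This proves \eqref{concl}.
\end{proof}

\section{Counterexamples}

We first show why $\cX$ needs both of its features. We then show that Theorem
\ref{comparison} fails for Isaacs equations. All solutions below depend only
on $(t,\gamma_t(t))$. The next lemma takes care of the path dependence of the
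test functionals.

\begin{lemma}\label{gauss}
Let $v:[t,r]\times H\to\R$ be continuous with polynomial growth. Let
$\Psi\in\cT_t$, and suppose that $v(s,\eta_s(s))-\Psi(\eta_s)$ has a local
maximum at $\gamma_t$. Put $a=\cD\Psi(\gamma_t)$,
$l=\partial_{xx}\Psi(\gamma_t)$ and $x_s=e^{(s-t)A}\gamma_t(t)$. Then, for
$s\in[t,r)$ and centered Gaussian vectors $\xi$ in $H$,
\[
\E v(s,x_s+\xi)-v(t,x_t)\le a(s-t)+\tfrac12\E(l\xi,\xi)+o(s-t+\E|\xi|^2).
\]
\end{lemma}

\begin{proof}
Let $\Gamma\Gamma^*$ be the covariance of $\xi$, with a noise space chosen
accordingly. Let $X_s=\gamma_{t,s,A}$, and let
$dX=AXd\sigma+\delta^{-1/2}\Gamma dW$ on $[s,s+\delta]$. By \eqref{maxineq},
$\E\|X_{s+\delta}-\gamma_{t,s+\delta,A}\|^n\le C_n|\Gamma|^n$ for all $n\ge2$.
So for small $s-t$ and $\delta$,
\[
\E\big[v(s+\delta,X(s+\delta))-\Psi(X_{s+\delta})\big]
\le v(t,x_t)-\Psi(\gamma_t)+O(|\Gamma|^4).
\]
Estimate $\E\Psi(X_{s+\delta})$ by \eqref{ito} on $[t,s]$ and on
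$[s,s+\delta]$, using the norm continuity of $\cD\Psi$ and
$\partial_{xx}\Psi$. Then let $\delta\to0$, so that $X(s+\delta)\to x_s+\xi$
in law.
\end{proof}

\begin{example}[Norm continuous Hessians do not suffice]\label{ex1}
Let $H=\Xi=\ell^2(\R^3\times\R^3)$, $A=F=q=0$, $U=\mathbb N$ and
$G_n=6^{-1/2}\Pi_n$, where $\Pi_n$ projects onto the $n$th block
$(x_n',x_n'')$. Put
\[
w(x)=\sum_n\big(|x_n'|^4+|x_n''|^4\big)^{1/2},\qquad
W^c=\big(1+w+c(T-t)\big)^{1/2},\qquad\phi=(1+w)^{1/2}.
\]
Since $|Dw|^2\le4w$, these functions $W^c$, $c\ge0$, are Lipschitz, and
Hypothesis \ref{h1} holds. Each summand of $w$ is $C^{1,1}$ on $\R^6$. A
direct computation bounds its Laplacian by $12c_0$, with $c_0=2\sqrt2/3<1$. We
claim that $W^c$ is a viscosity solution in the sense of \cite{Z} for every
$c\in[c_0,1]$.

Let $W^c-\Psi$ have a local maximum at $\gamma_t$, and put $x=\gamma_t(t)$ and
$\mu=1/(2W^c(t,x))$. Lemma \ref{gauss} with $\xi=0$ gives $a\ge-c\mu$. Next
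take $s=t$ and $\xi$ isotropic in one of the two factors $\R^3$ of the $n$th
block. As $n\to\infty$, $w(x+\xi)-w(x)-|\xi|^2\to0$ in $L^1$. Letting the
variance tend to $0$ afterwards, and averaging over the two factors, we get
$\liminf_n\frac1{12}\Tr(l\Pi_n)\ge\mu$. So $a+\HH(l)\ge(1-c)\mu\ge0$.

If $-W^c-\Psi$ has a local maximum, then $a\ge c\mu$. For $\xi$ isotropic in a
whole block, concavity of the square root gives
$\E W^c(t,x+\xi)-W^c(t,x)\le c_0\mu\E|\xi|^2$. By Lemma \ref{gauss},
$\HH(-l)\le c_0\mu\le a$, which is the supersolution inequality.
\end{example}

\begin{example}[Continuous time derivatives do not suffice]\label{ex2}
Let $T=1$, $H=L^2(\R)$, $\Xi=\R$, $e^{sA}x=x(\cdot-s)$, $b=0$, $U=\mathbb N$
and $G_n=\sqrt n\,\mathbf 1_{[0,1/n]}$. Let $O\subset\R$ be open and dense,
and put
\[
\phi(x)=\int_Ox^2,\qquad m_n(s)=n\,\big|O\cap[1-s,1-s+1/n]\big|,\qquad m=\sup_nm_n.
\]
By the Hardy-Littlewood inequality, $\int_0^1m<1$ if $|O|$ is small. Then
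\[
W_1(t,x)=\phi(e^{(1-t)A}x)+1-t,\qquad W_2(t,x)=\phi(e^{(1-t)A}x)+\int_t^1m
\]
satisfy $W_1>W_2$ at $t=0$. If $\xi$ has covariance $\theta G_nG_n^*$, then
$\E W_i(s,x_s+\xi)-W_i(s,x_s)=\theta m_n(s)$.

Lemma \ref{gauss} for $-W_2$ gives $a\ge m_n(t)\ge-\frac12(lG_n,G_n)$ for all
$n$. So $W_2$ is a viscosity supersolution. We claim that $W_1$ satisfies
\eqref{xsub} for every test pair in which $\partial_tf$ exists and is
continuous. Apply Lemma \ref{gauss} to $W_1-f(s,S_s\cdot)$, and put
$\hat z=S_tx_t$. With $\xi=0$ we get $a+\partial_tf(t,\hat z)\ge-1$. Next
choose $s\in[t,t+\theta^2]$ with $1-s\in O$, and $n$ with $m_n(s)=1$. This
gives
\[
\theta\le\E f(s,\hat z+S_s\xi)-f(s,\hat z)+\tfrac\theta2(lG_n,G_n)+o(\theta).
\]
By Taylor's formula and the boundedness of $D^2f$, the upper limit of
$\HH(l+S_s^*D^2f(s,z)S_s)$ at $(t,\hat z)$ is at least $1$. The claim follows.
So comparison fails for this smaller test class.
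\end{example}

The last construction embeds a deterministic game in the squared norms of
high dimensional blocks. In that game the minimizer can avoid a target, but
not by a continuous feedback. This phenomenon is classical for differential
games; see Barabanova and Subbotin \cite{BS} and Brykalov \cite{Br}.

\begin{theorem}\label{isaacs}
Let $A=0$, and let $H=\Xi$ be infinite dimensional. There are a countable set
$U$, a bounded family $(G_{u,j})_{u\in U,\,j\in\{3,4\}}$ in $L_2$, and a
function $w:H\to\R$, Lipschitz on bounded sets and of quadratic growth, with
the following property. For
\[
\HH(l)=\sup_{u\in U}\min_{j}\tfrac12\Tr(lG_{u,j}G_{u,j}^*),\qquad
\phi(\gamma_T)=w(\gamma_T(T)),
\]
every $W^c=w+c(T-t)$ with $\frac1{32}\le c<\frac1{16}$ is an $\cX$-solution of
\eqref{hjb}. Moreover, $-W^c$ is an $\cX$-subsolution for $-\phi$ and
$-\HH(-l)$.
\end{theorem}

\begin{proof}
\emph{Step 1. Construction.}
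Write $H=\bigoplus_{n\ge1}\bigoplus_{i=1}^4H_{n,i}$, with
$\dim H_{n,i}=d_n=d_0+n$ and projections $\Pi_{n,i}$. Let
$U=\mathbb N\times\{1,2\}$ and
$G_{(n,i),j}=d_n^{-1/2}(\Pi_{n,i}+\Pi_{n,j})$. Then
\[
\HH(l)=\sup_n\mathsf h(\ell_n(l)),\qquad
\ell_{n,i}(l)=\frac{\Tr(l\Pi_{n,i})}{2d_n},\qquad
\mathsf h(p)=\max(p_1,p_2)+\min(p_3,p_4).
\]
Let $\chi$ be smooth and convex with $\chi(x)=|x|$ for $|x|\ge1$, and put
$M(x,y)=\frac12(x+y+\chi(x-y))$. Then $M$ is nondecreasing in each variable,
and $\max\le M\le\max+\frac12$. On $[0,\infty)^4$ define
\begin{gather*}
v^+=M(\sigma_3-9,3-\sigma_1),\qquad v^-=M(\sigma_4-9,3-\sigma_2),\\
v^0=M(0,\sigma_3+\sigma_4-\sigma_1-\sigma_2)+(\sigma_1+\sigma_2-8)^+,\qquad
v=\min(v^0,v^+,v^-).
\end{gather*}
The function $v$ is Lipschitz, and $v(0)\le\frac12$. If
$\sigma_1+\sigma_2\ge8$, then
\begin{equation}\label{inactive}
\min(v^+,v^-)\le\max(\sigma_3+\sigma_4-9,-1)+\tfrac12
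<\max(\sigma_3+\sigma_4-8,0)\le v^0.
\end{equation}
So at each point the minimum is attained by a function $v^*$ which is smooth
near that point. Take $j=4$ if $v^*=v^+$, and $j=3$ otherwise. By inspection,
at that point
\begin{equation}\label{active}
\partial_iv^*+\partial_jv^*\le0\quad(i=1,2),\qquad
\sigma_k\partial_{kk}v^*\le C_*\quad(1\le k\le4),
\end{equation}
where $C_*$ depends only on $\chi$. Choose $d_0\ge128C_*$. Let $(\rho_n)$ take
each value $1/k$, $k\ge1$, infinitely often, and put
\[
w(x)=\sum_n\rho_n\big[v(\sigma^n(x)/\rho_n)-v(0)\big],\qquad
\sigma^n_i(x)=|\Pi_{n,i}x|^2.
\]
Then $|w(x)-w(x')|\le C(|x|+|x'|)|x-x'|$.

\emph{Step 2. The supersolution property.}
Let $-W^c-\Psi-f$ have a local maximum at $\gamma_t$, and put
$x=\gamma_t(t)$. Lemma \ref{gauss} for $-W^c-f$, with $\xi=0$, gives
$a+\partial_t^+f(t,x)\ge c$. Fix $n$, and take $v^*$ and $j$ at the point
$\sigma^n(x)/\rho_n$. The value of $\ell_{n,k}$ on the Hessian of
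$\rho_nv^*(\sigma^n(\cdot)/\rho_n)$ at $x$ is
$\partial_kv^*+2d_n^{-1}\sigma_k\partial_{kk}v^*$. So if $\xi$ has covariance
$\theta G_{(n,i),j}G_{(n,i),j}^*$, then \eqref{active} gives
$\E w(x+\xi)-w(x)\le\theta/32+o(\theta)$. By Lemma \ref{gauss},
$\HH(-l-D^2f(t,x))\le\frac1{32}\le c$. Thus the bracket in \eqref{xsub} for
$-W^c$ is nonnegative at the point itself. This proves the last assertion
and, with $f=0$, the supersolution property.

\emph{Step 3. Averaging a test function.}
Suppose that $W^c-\Psi-f$ has a local maximum at $\gamma_t$ and that
\eqref{xsub} fails. Put
$\hat f(s,z)=f(s,z)+a(s-t)+\frac12(l(z-x),z-x)$, where $x=\gamma_t(t)$. Then
\begin{equation}\label{strict}
\partial_t^+\hat f+\HH(D^2\hat f)\le0\quad\text{near }(t,x).
\end{equation}
Let $K$ bound $D^2\hat f$. Fix $\iota\in(0,1)$ and then a small $\rho=1/k$.
We let $n\to\infty$ along the indices with $\rho_n=\rho$. Let $Z_i$ be
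independent standard Gaussian vectors in $H_{n,i}$. For $\tau\in[0,24]$ and
$\sigma\in[\iota,25]^4$ put
\[
\xi_\sigma=\sum_i\Big(\frac{\rho\sigma_i}{d_n}\Big)^{1/2}Z_i,\qquad
\bar f(\tau,\sigma)=\frac{\E\hat f(t+\rho\tau,x+\xi_\sigma)-\hat f(t,x)}\rho.
\]
By the heat equation, $\partial_i\bar f=\E\ell_{n,i}(D^2\hat f)$. This
function is continuous, and Lipschitz in $\sigma$ for each fixed $n$. Also
$\bar f(0,(\iota,\iota,\iota,\iota))\le2K\iota$.

We claim that $\ell_{n,i}(D^2\hat f)$ has variance $O(1/d_n)$, uniformly in
$(\tau,\sigma)$. With $s=t+\rho\tau$, consider the vector field
\[
Y(Z)=(\rho\sigma_i/d_n)^{-1/2}\,\Pi_{n,i}\big[D\hat f(s,x+\xi_\sigma)-D\hat f(s,x)\big]
\]
on $\R^{4d_n}$. It satisfies $Y(0)=0$, $|DY|\le K':=5K\iota^{-1/2}$ and
$\operatorname{div}Y=2d_n\ell_{n,i}(D^2\hat f)$. Gaussian integration by parts
and the Gaussian Poincar\'e inequality give
\begin{gather*}
\E\big[(Y,Z)-\operatorname{div}Y\big]^2=\E|Y|^2+\E\Tr(DY\,DY)\le8d_nK'^2,\\
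\operatorname{Var}\,(Y,Z)\le\E|Y+(DY)^*Z|^2\le16d_nK'^2.
\end{gather*}
The claim follows.

For small $\rho$, the point $(s,x+\xi_\sigma)$ lies in the neighborhood of
\eqref{strict} with probability tending to $1$. Elsewhere $\partial_t^+\hat f$
and $\HH(D^2\hat f)$ are bounded above. So Fatou's lemma and the claim give
\begin{equation}\label{first}
\partial_\tau^+\bar f+\mathsf h(\nabla_\sigma\bar f)\le o_n(1),
\end{equation}
uniformly. On the other hand $\sigma^n(x)\to0$, so by the law of large numbers
$\rho^{-1}\E[w(x+\xi_\sigma)-w(x)]\to v(\sigma)-v(0)$ uniformly. Lemma
\ref{gauss} then yields
\begin{equation}\label{lower}
\bar f(24,\sigma)\ge v(\sigma)-\tfrac12-24c-o_n(1)-o_\rho(1),
\end{equation}
where $o_\rho(1)\to0$ as $\rho\to0$, uniformly in $n$ and $\sigma$.

\emph{Step 4. A continuous feedback meets the target.}
Put $\beta=\min\{1,\iota^{-1}(\partial_4\bar f-\partial_3\bar f)^+\}$. Then
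$\beta\partial_3\bar f+(1-\beta)\partial_4\bar f
\le\min(\partial_3\bar f,\partial_4\bar f)+\iota$. For $\alpha\in[0,1]$ solve
\[
\dot\sigma^\alpha=\big(\alpha,\,1-\alpha,\,\beta(\tau,\sigma^\alpha),\,
1-\beta(\tau,\sigma^\alpha)\big),\qquad\sigma^\alpha(0)=(\iota,\iota,\iota,\iota).
\]
By \eqref{first}, the continuous function $\bar f(\tau,\sigma^\alpha(\tau))$
has upper right derivative at most $\iota+o_n(1)$. Hence
\begin{equation}\label{upper}
\bar f(24,\sigma^\alpha(24))\le(2K+24)\iota+o_n(1).
\end{equation}

The endpoint $\sigma=\sigma^\alpha(24)$ is continuous in $\alpha$, and
$\sigma_1+\sigma_2=\sigma_3+\sigma_4>24$. Let $I^\pm$ be the closed set of
those $\alpha$ for which $v^\pm(\sigma)\le2$. On $I^+$ we have $\sigma_3\le11$
and $\sigma_1\ge1$. On $I^-$ we have $\sigma_4\le11$ and $\sigma_2\ge1$. So
the two sets are disjoint, $0\notin I^+$ and $1\notin I^-$. Since $[0,1]$ is
connected, some $\alpha$ lies in neither. For this $\alpha$,
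\eqref{inactive} gives $v(\sigma)>2$.

Combine \eqref{lower} and \eqref{upper} at this endpoint. Let $n\to\infty$,
then $\rho\to0$, then $\iota\to0$. We obtain $\frac32-24c\le0$, contrary to
$c<\frac1{16}$. So $W^c$ is an $\cX$-subsolution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} N. N. Barabanova and A. I. Subbotin, On continuous evasion
strategies in game problems on the encounter of motions,
\emph{J. Appl. Math. Mech.} 34 (1970).

\bibitem{BZ} J. M. Borwein and Q. J. Zhu, \emph{Techniques of Variational
Analysis}, Springer, 2005.

\bibitem{Br} S. A. Brykalov, Continuous feedback in some differential games,
IIASA Interim Report IR-01-042, 2001.

\bibitem{CFGRT} A. Cosso, S. Federico, F. Gozzi, M. Rosestolato and N. Touzi,
Path-dependent equations and viscosity solutions in infinite dimension,
\emph{Ann. Probab.} 46 (2018), 126--174.

\bibitem{FGS} G. Fabbri, F. Gozzi and A. \'Swi\k{e}ch, \emph{Stochastic
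Optimal Control in Infinite Dimension}, Springer, 2017.

\bibitem{Kr} N. V. Krylov, On the rate of convergence of finite-difference
approximations for Bellman's equations with variable coefficients,
\emph{Probab. Theory Related Fields} 117 (2000), 1--16.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, A remark on regularization in
Hilbert spaces, \emph{Israel J. Math.} 55 (1986), 257--266.

\bibitem{L1} P.-L. Lions, Viscosity solutions of fully nonlinear second-order
equations and optimal stochastic control in infinite dimensions. Part I,
\emph{Acta Math.} 161 (1988), 243--278.

\bibitem{L3} P.-L. Lions, Viscosity solutions of fully nonlinear second-order
equations and optimal stochastic control in infinite dimensions. III,
\emph{J. Funct. Anal.} 86 (1989), 1--18.

\bibitem{Ni} M. Nisio, On a non-linear semi-group attached to stochastic
optimal control, \emph{Publ. Res. Inst. Math. Sci.} 12 (1976), 513--537.

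\bibitem{Sw} A. \'Swi\k{e}ch, ``Unbounded'' second order partial differential
equations in infinite dimensional Hilbert spaces,
\emph{Comm. Partial Differential Equations} 19 (1994), 1999--2036.

\bibitem{TZ1} S. Tang and J. Zhou, Optimal control of unbounded functional
stochastic evolution systems in Hilbert spaces: second-order path-dependent
HJB equation, arXiv:2402.15998.

\bibitem{TZ2} S. Tang and J. Zhou, Optimal control of unbounded stochastic
evolution systems in Hilbert spaces, arXiv:2602.07793.

\bibitem{Z} J. Zhou, Viscosity solutions to second order path-dependent
Hamilton-Jacobi-Bellman equations in Hilbert spaces, arXiv:2009.05367
(September 2020).

\bibitem{Z2} J. Zhou, Viscosity solutions to second order path-dependent
Hamilton-Jacobi-Bellman equations and applications,
\emph{Ann. Appl. Probab.} 33 (2023), 5564--5612.

\bibitem{ZTZ} J. Zhou, N. Touzi and J. Zhang, Viscosity solutions for HJB
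equations on the process space, arXiv:2401.04920.

\end{thebibliography}
\end{document}
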